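\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\EE{\mathbb E}
\def\Pc{\mathcal P}
\def\Uc{\mathcal U}
\def\eb{\mathbf e}
\def\cb{\mathbf c}
\def\ii{\mathrm i}
\let\epsilon\varepsilon
\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title[Ehrhart roots of edge polytopes]{Ehrhart roots of edge polytopes of complete multipartite graphs and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A15, 05C31, 05C80, 52B20}
\keywords{edge polytope, Ehrhart polynomial, join graph, perfectly matchable set, random graph}

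\begin{abstract}
Edge polytopes are lattice polytopes attached to finite graphs. Matsui, Higashitani, Nagazawa, Ohsugi and Hibi conjectured that, for a complete multipartite graph with $n$ vertices, every root of the Ehrhart polynomial of the edge polytope is a negative integer or lies in the disc $|z+n/4|\le n/4$. We prove this conjecture and show that the rescaled roots are dense in the disc. Moreover, we show that typical graphs behave differently: for almost all graphs, the Ehrhart polynomials of the edge polytope and of the symmetric edge polytope have at least a constant times $\log n$ positive real roots.
\end{abstract}

\maketitle

\section{Introduction}

A convex polytope $\Pc\subset\RR^n$ with vertices in $\ZZ^n$ is called a \emph{lattice polytope}. The number of lattice points in the dilation $t\Pc$ is given by a polynomial $L_\Pc(t)$, the \emph{Ehrhart polynomial} of $\Pc$. Locating its complex roots is a basic problem of Ehrhart theory (\cite{BDDPS}).

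Let $G$ be a connected simple graph on $[n]=\{1,\ldots,n\}$, where $n\ge2$. Its \emph{edge polytope} and its \emph{symmetric edge polytope} (or PV-type adjacency polytope) are
\[
\Pc_G=\conv\{\eb_i+\eb_j:\{i,j\}\in E(G)\},\qquad
\nabla_G=\conv\{\pm(\eb_i-\eb_j):\{i,j\}\in E(G)\},
\]
where $\eb_1,\ldots,\eb_n$ is the standard basis. Matsui, Higashitani, Nagazawa, Ohsugi and Hibi computed the Ehrhart roots of these polytopes for many graphs and proposed the following.

\begin{Conjecture}[\cite{MHNOH}]\label{conj}
If $G$ is a complete multipartite graph with $n$ vertices, then every root of $L_{\Pc_G}$ is a negative integer or lies in the disc $|z+n/4|\le n/4$.
\end{Conjecture}

Some special cases are studied in \cite{MHNOH}. For example, the roots for $K_n$ with $n\ge4$ satisfy $-n/2<\re z<0$; see \cite{OShyper} for other hypersimplices. For arbitrary complete multipartite graphs, Ferroni, Jochemko and Schr\"oter \cite{FJS} proved that $L_{\Pc_G}$ has positive coefficients. Our main result settles the conjecture and shows that the disc is optimal.

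\begin{Theorem}\label{main}
{\rm (a)} Let $G$ be a complete multipartite graph with $n$ vertices. Then every root $z$ of $L_{\Pc_G}$ satisfies $|z+n/4|\le n/4$ or belongs to $\{-1,\ldots,-(n-1)\}$.

{\rm (b)} As $G$ ranges over all complete multipartite graphs, the numbers $z/n$, where $z$ is a nonreal root of $L_{\Pc_G}$, are dense in the disc $|\zeta+1/4|\le1/4$.
\end{Theorem}

In particular, all roots have negative real part, which strengthens the positivity theorem of \cite{FJS}.

Our starting point is the method of Ohsugi and Tsuchiya \cite{OTjoin} for PQ-type adjacency polytopes of join graphs. It has two ingredients. First, Hall-type inequalities coming from different factors of a join cannot be violated simultaneously. The desired count is therefore an unconstrained count minus one correction for each factor. Second, after a join with $K_1$, the $h^*$-polynomial counts perfectly matchable sets. For edge polytopes, the first ingredient gives a known formula of Ohsugi and Hibi \cite{OH}. We prove Theorem~\ref{main} by comparing the corrections at complex arguments.

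For a general graph several inequalities can be violated at once, and the corrections become an alternating sum over chains of violations. Together with the second ingredient, this allows us to treat the random graph $G(n,p)$.

\begin{Theorem}\label{random}
Fix $0<p<1$ and $\epsilon>0$, and set $q=1-p$. With probability tending to $1$ as $n\to\infty$, the graph $G=G(n,p)$ has the following properties.

{\rm (a)} $L_{\Pc_G}$ has at least $(1/2-\epsilon)\log_{1/q}n$ positive real roots.

{\rm (b)} $L_{\nabla_G}$ has at least $(1-\epsilon)\log_{1/q}n$ positive real roots.
\end{Theorem}

Ferroni and Higashitani \cite[Conjecture~4.9]{FH} conjectured that both polynomials always have positive coefficients, and checked this for $n\le9$. By Descartes' rule of signs, Theorem~\ref{random} with $p=1/2$ shows that, for almost all graphs, each has at least a constant times $\log n$ negative coefficients. Roots with positive real part were found for symmetric edge polytopes of odd cycles in \cite{OScycle}. The $\gamma$-vectors and facets of random symmetric edge polytopes were studied in \cite{DJKV,BBK}.

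Section~\ref{sec:pre} collects the tools we need. Theorem~\ref{main} is proved in Section~\ref{sec:mult}, which can be read on its own. Section~\ref{sec:gen} gives formulas for the Ehrhart series of more general graphs, and Section~\ref{sec:ran} uses them to prove Theorem~\ref{random}.

\section{Preliminaries}\label{sec:pre}

The \emph{Ehrhart series} and the \emph{$h^*$-polynomial} of a lattice polytope $\Pc$ of dimension $d$ are defined by
\[
\Ehr(\Pc,x)=\sum_{k\ge0}L_\Pc(k)x^k=\frac{h^*(\Pc,x)}{(1-x)^{d+1}}.
\]
We write $|v|$ for the sum of the coordinates of a vector $v$. The first lemma is a truncated form of Ramanujan's master theorem.

\begin{Lemma}\label{integral}
Let $\Pc$ be $\Pc_G$ or $\nabla_G$. For real $t>0$, set
$J(t)=\int_{n^{-2}}^\infty\Ehr(\Pc,-s)s^{-t-1}\,ds$. Then
\[
\Bigl|L_\Pc(t)+\frac{\sin\pi t}{\pi}J(t)\Bigr|\le16n^{2t}.
\]
\end{Lemma}

\begin{proof}
The residue of $(1-x)^{-j-1}x^{-t-1}$ at $x=1$ is $-\binom{t+j}{j}$. By linearity, that of $\Ehr(\Pc,x)x^{-t-1}$ is $-L_\Pc(t)$. Apply the residue theorem to the region $|x|>n^{-2}$ slit along the negative axis. The slit contributes $-\pi^{-1}\sin(\pi t)J(t)$ to $L_\Pc(t)$, and the circle contributes at most $n^{2t}\Ehr(\Pc,n^{-2})$ in absolute value. Every lattice point of $k\Pc$ is the sum (for $\Pc_G$) or the difference (for $\nabla_G$) of two vectors in $\ZZ_{\ge0}^n$ with coordinate sum $k$. Hence $L_\Pc(k)\le\binom{n+k-1}{k}^2$ and $\Ehr(\Pc,n^{-2})\le(1-1/n)^{-2n}\le16$.
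\end{proof}

The next lemma is a standard Euler characteristic argument. Related expansions appear in \cite{DF} for polymatroids and in \cite{BN} for perfect matchings.

\begin{Lemma}\label{euler}
Let $\Delta$ be a triangulation of a polytope $Q$, let $\ell$ be a linear form, and let $\psi$ be a function from $\RR$ to an abelian group. Then
\[
\psi\bigl(\max_Q\ell\bigr)=\sum_{\emptyset\ne F\in\Delta}(-1)^{\dim F}\psi\bigl(\min_F\ell\bigr).
\]
\end{Lemma}

\begin{proof}
It suffices to treat the indicator function of an interval $(c,\infty)$. Then the right side is the Euler characteristic of the subcomplex induced on the vertices with $\ell>c$. This subcomplex is a deformation retract of $Q\cap\{\ell>c\}$, which is empty or convex.
\end{proof}

The \emph{join} $G_1+G_2$ is the disjoint union of $G_1$ and $G_2$ together with all edges between them. A vertex set is \emph{perfectly matchable} if it induces a subgraph with a perfect matching. Let ${\rm pm}(H,x)$ be the sum of $x^{|S|/2}$ over the perfectly matchable sets $S$ of a graph $H$, including $\emptyset$. For $S\subset[n]$, let $G_S$ consist of the edges of $G$ between $S$ and $[n]\setminus S$.

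\begin{Proposition}[{\cite[Theorem~4.3]{OTlocal}, \cite[Proposition~3.4]{OTinterior}}]\label{cone}
For a graph $G$ on $[n]$,
\[
h^*(\nabla_{G+K_1},x)=\frac{(1+x)^n}{2^n}\sum_{S\subset[n]}{\rm pm}\Bigl(G_S,\frac{4x}{(1+x)^2}\Bigr).
\]
\end{Proposition}

Let $\gamma_k(G)$ be the number of ordered pairs $(X,Y)$ of disjoint $k$-sets such that $G$ contains a perfect matching between $X$ and $Y$. Such a pair satisfies $X\subset S\subset[n]\setminus Y$ for $2^{n-2k}$ sets $S$. Hence
\begin{equation}\label{gamma}
h^*(\nabla_{G+K_1},x)=\sum_{k\ge0}\gamma_k(G)x^k(1+x)^{n-2k}.
\end{equation}

\section{Complete multipartite graphs}\label{sec:mult}

In this section we prove Theorem~\ref{main}. Fix $n$. For a positive integer $t$, consider the vectors $v\in\ZZ_{\ge0}^n$ with $|v|=2t$, and write $S_m=v_1+\cdots+v_m$. Let $C_m(t)$, $B_m(t)$, $T_m(t)$ and $P_m(t)$ count those with
\[
S_m>t,\qquad S_m\ge t,\qquad S_m=t,\qquad S_m\le t\le S_{m+1},
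\]
respectively, and set $U_m=C_m-C_{m-1}$. These are polynomials. Indeed, $C_0=0$ and $C_n(z)=\binom{2z+n-1}{n-1}$, and choosing the initial and the final coordinates independently gives, for $1\le m\le n-1$,
\[
T_m(z)=\binom{z+m-1}{m-1}\binom{z+n-m-1}{n-m-1},\qquad
U_m=\frac{z}{n-m}T_m,\qquad P_m=\frac{z+m}{m}T_m.
\]
The definitions also give
\begin{equation}\label{rel}
B_m=C_n-C_{n-m}=C_m+T_m,\qquad B_{m+1}=C_m+P_m.
\end{equation}

\begin{Proposition}[\cite{OH}]\label{joinformula}
If $G=K_{m_1,\ldots,m_s}$ has $n$ vertices, then
$L_{\Pc_G}=C_n-\sum_{i=1}^sC_{m_i}$.
\end{Proposition}

\begin{proof}
A vector $v$ as above lies in $t\Pc_G$ if and only if its sum over each part is at most $t$. Since $|v|=2t$, at most one of these inequalities fails. The $i$-th one fails for $C_{m_i}(t)$ vectors.
\end{proof}

We have to show that this polynomial has no zero in
\[
\Uc=\{z\in\mathbb C:|z+n/4|>n/4\}\setminus\{-1,\ldots,-(n-1)\}.
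\]
Note that $|z+n/4|>n/4$ is equivalent to $2\re z+4|z|^2/n>0$.

\begin{Lemma}\label{disc}
Let $z\in\Uc$.

{\rm (a)} If $0<\beta\le\beta'$ and $\beta+\beta'\le n$, then $|1+z/\beta'|\le|1+z/\beta|$.

{\rm (b)} If $0\le\beta<n/2$, then $\re\frac1{z+\beta}>\frac1{\beta-n/2}$.
\end{Lemma}

\begin{proof}
Part (a) follows from $1/\beta+1/\beta'\ge4/n$ and
\[
\Bigl|1+\frac z\beta\Bigr|^2-\Bigl|1+\frac z{\beta'}\Bigr|^2
=\Bigl(\frac1\beta-\frac1{\beta'}\Bigr)\Bigl(2\re z+\Bigl(\frac1\beta+\frac1{\beta'}\Bigr)|z|^2\Bigr).
\]
The inequality in (b) fails only on the closed disc with diameter $[-n/2,-\beta]$, which does not meet $\Uc$.
\end{proof}

\begin{Lemma}\label{residues}
Let $1\le m<n/2$ and $R_m=C_m/U_m$. Then
\[
R_m(z)=r_0+\sum_{k=1}^{m-1}\frac{r_k}{z+k}\qquad\mbox{with } r_0,\ldots,r_{m-1}>0.
\]
Moreover, $R_m(-m)>0$ and $0<R_m(-n/2)\le1$.
\end{Lemma}

\begin{proof}
We have $R_1=1$ and, for $m\ge2$,
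\begin{equation}\label{rec}
R_m=1+\frac{U_{m-1}}{U_m}R_{m-1},\qquad
\frac{U_{m-1}}{U_m}=\frac{(m-1)(z+n-m)}{(n-m+1)(z+m-1)}.
\end{equation}
Write $(a)_i=a(a+1)\cdots(a+i-1)$. Evaluating $R_m=\sum_{i<m}U_{m-i}/U_m$ at $-m$ and using the Chu--Vandermonde identity, we get
\[
R_m(-m)=\sum_{i=0}^{m-1}\frac{(1-m)_i(n-2m)_i}{i!\,(n-m+1)_i}=\frac{(m+1)_{m-1}}{(n-m+1)_{m-1}}>0.
\]
The other assertions follow by induction from (\ref{rec}). The factor $U_{m-1}/U_m$ is positive at $\infty$ and at $-1,\ldots,-(m-2)$. At $-(m-1)$ it has positive residue, and $R_{m-1}$ is positive there. Finally, its value at $-n/2$ lies in $(-1,0)$.
\end{proof}

Set $c_m=C_m'(0)=\sum_{j=1}^m1/(n-j)$ for $0\le m<n$. This sequence is convex with $c_0=0$, so $c_m/m$ is increasing.

\begin{Lemma}\label{compare}
Let $z\in\Uc$ and $1\le j\le m<n/2$. Then $C_m(z)\ne0$, and
\begin{align}
|C_j(z)|&\le\frac{c_j}{c_m}|C_m(z)|\le\frac jm|C_m(z)|,\label{mono}\\
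\re\frac{P_m(z)}{C_m(z)}&>\frac{(n-m)(n-2m)}{mn}.\label{gain}
\end{align}
\end{Lemma}

\begin{proof}
Suppose first that $m\ge2$. By Lemma~\ref{residues}, $R_m$ is strictly decreasing on each real interval without poles. For $1\le k\le m-2$, it therefore takes the values $0$ and $1$ at points $-\beta_k$ and $-\beta_k'$ with $k<\beta_k<\beta_k'<k+1$. Since $R_m(-m)>0$, it has one more zero $-\beta_{m-1}$ with $m-1<\beta_{m-1}<m$. By (\ref{rec}), it takes the value $1$ at $-\beta_{m-1}'$, where $\beta'_{m-1}=n-m$.

As $R_m$ has degree $m-1$, these are all the zeros of $R_m$ and $R_m-1$. Hence $C_m=U_mR_m$ has no zero in $\Uc$, which is also true for $m=1$, and
\[
\frac{C_{m-1}}{C_m}=\frac{R_m-1}{R_m}=\frac{c_{m-1}}{c_m}\prod_{k=1}^{m-1}\frac{1+z/\beta_k'}{1+z/\beta_k}.
\]
Since $\beta_k+\beta_k'\le n$ for every $k$, Lemma~\ref{disc}~(a) and iteration give (\ref{mono}).

For every $m\ge1$, the function
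\[
\frac{P_m}{C_m}=\frac{(n-m)(z+m)}{mzR_m(z)}
\quad\mbox{is a positive multiple of}\quad
\frac{(z+1)\cdots(z+m)}{z(z+\beta_1)\cdots(z+\beta_{m-1})}.
\]
All its residues are positive, because $0<1<\beta_1<2<\cdots<\beta_{m-1}<m$. By Lemma~\ref{disc}~(b), its real part on $\Uc$ exceeds its value at $-n/2$. Now (\ref{gain}) follows from $0<R_m(-n/2)\le1$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(a)}]
Let $G=K_{m_1,\ldots,m_s}$ with $m_1\ge\cdots\ge m_s$, let $L=L_{\Pc_G}$, and evaluate all polynomials at a point $z\in\Uc$. If $s=2$, then $L=T_{m_1}\ne0$ by (\ref{rel}). Assume $s\ge3$.

\medskip\noindent
{\bf Case 1} ($m_1\ge n/2$){\bf .}
Set $m=n-m_1-1$. Then $m_2\le m\le n/2-1$ and $L=C_m+P_m-\sum_{i\ge2}C_{m_i}$. The right side of (\ref{gain}) is at least $1/m$. Hence, by (\ref{mono}),
\[
|C_m+P_m|>\frac{m+1}{m}|C_m|\ge\sum_{i\ge2}|C_{m_i}|,
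\]
and $L\ne0$.

\medskip\noindent
{\bf Case 2} ($m_1<n/2$ and $n=2\ell$){\bf .}
Here $\ell\ge2$. Set $\omega=1+2z/\ell$, so that $|\omega|>1$. By (\ref{rel}),
\[
C_n=2C_\ell+T_\ell=2C_{\ell-1}+\omega T_\ell,\qquad
\frac{T_\ell}{C_n}=\frac{\prod_{i=1}^{\ell-1}(1+z/i)}{\prod_{i=1}^{\ell}(1+z/(i-\frac12))}.
\]
As a function of $\omega$, the last quotient is odd. Its poles are $\epsilon_i=1-(2i-1)/\ell$, and they are separated by its zeros. Thus its residues $r_i$ are positive and symmetric, and
\[
\frac{\omega T_\ell}{C_n}=\sum_{i=1}^\ell\frac{r_i}{1-\epsilon_i^2\omega^{-2}}.
\]
The values at $\omega=1$ and $\omega=\infty$ give
\[
\sum_i\frac{r_i}{1-\epsilon_i^2}=1,\qquad \sum_ir_i=\frac2{4^\ell}\binom{2\ell}{\ell}\ge\frac1{\sqrt\ell}.
\]
The number $(1-\epsilon_i^2\omega^{-2})^{-1}$ lies in the disc with diameter $[(1+\epsilon_i^2)^{-1},(1-\epsilon_i^2)^{-1}]$. Bounding its distance from the right endpoint by the diameter, we obtain
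\[
\Bigl|\frac{2C_{\ell-1}}{C_n}\Bigr|=\Bigl|1-\frac{\omega T_\ell}{C_n}\Bigr|
\le1-\sum_i\frac{r_i}{1+\epsilon_i^2}
\le1-\frac{1}{\sqrt\ell\,(1+(1-1/\ell)^2)}<1-\frac1\ell.
\]
The last inequality is clear for $\ell\ge4$. For $\ell=2,3$ it reads $5/4<\sqrt2$ and $13/9<\sqrt3$. By (\ref{mono}), $\sum_i|C_{m_i}|\le\frac{n}{\ell-1}|C_{\ell-1}|<|C_n|$, and $L\ne0$.

\medskip\noindent
{\bf Case 3} ($m_1<n/2$, $n=2m+1$ and $G\ne K_{m,m,1}$){\bf .}
Here $m\ge2$ and $C_n=2C_m+P_m$. By (\ref{mono}) and (\ref{gain}), it suffices to show that
\begin{equation}\label{num}
\sum_ic_{m_i}\le\Bigl(2+\frac{m+1}{m(2m+1)}\Bigr)c_m.
\end{equation}
For $m=2$, the left side is at most $c_2+3c_1=160/120$ and the right side is $161/120$. For $m\ge3$, the partition $(m_1,\ldots,m_s)$ is majorized by $(m,m-1,2)$. Convexity gives
\[
\sum_ic_{m_i}\le c_m+c_{m-1}+c_2=2c_m+\frac{5m-1}{2m(2m-1)(m+1)}.
\]
So (\ref{num}) follows from
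\[
\frac{5m-1}{2(m+1)^2}\cdot\frac{2m+1}{2m-1}\le\frac{49}{80}<\frac{37}{60}\le\frac1{m+1}+\cdots+\frac1{2m}=c_m.
\]
Here the left expression decreases in $m$, the right one increases, and the two fractions are their values at $m=3$.

\medskip\noindent
{\bf Case 4} ($G=K_{m,m,1}$){\bf .}
If $m=1$, then $L=\binom{z+2}{2}\ne0$. If $m\ge2$, then $L=P_m-U_1$, and Lemma~\ref{disc} gives
\[
\Bigl|\frac{U_1}{P_m}\Bigr|=\frac1{2m|1+1/z|}\prod_{i=2}^m\Bigl|\frac{1+z/(n-i)}{1+z/i}\Bigr|<\frac{1}{2m(1-2/n)}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(b)}]
Let $\zeta_0$ be nonreal with $|\zeta_0+1/4|<1/4$. For $0<u<1/2$, set
\[
\phi_u(\zeta)=\frac{1+\zeta/u}{1+\zeta/(1-u)}.
\]
Then $|\phi_u(\zeta_0)|-1$ has the sign of $2\re\zeta_0+|\zeta_0|^2/(u(1-u))$. So there is $\alpha\in(0,1/2)$ with $|\phi_\alpha(\zeta_0)|=1$ and $|\phi_u(\zeta_0)|>1$ for $u<\alpha$. Let $N$ be any open disc around $\zeta_0$ so small that its closure avoids $\RR$ and $\int_0^\alpha\log|\phi_u(\zeta)|\,du>0$ on its closure. Since $\phi_\alpha$ is a M\"obius transformation, we can fix an integer $\ell\ge2$ such that
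\begin{equation}\label{limitroots}
\phi_\alpha(\zeta)^{\ell-1}=\alpha/(1-\alpha)
\end{equation}
has a solution in $N$.

Let $b=\lfloor\alpha n\rfloor$, and let $G$ have parts of sizes $n-b-\ell$ and $b$, and $\ell$ parts of size $1$. Since $B_{j+1}-B_j=zT_j/j$, Proposition~\ref{joinformula} gives
\[
L_{\Pc_G}=B_{b+\ell}-C_b-\ell U_1=T_b+\sum_{j=b}^{b+\ell-1}\frac zjT_j-\frac{\ell z}{n-1}T_1.
\]
Put $z=n\zeta$ and let $n\to\infty$. We have $T_{j+1}/T_j=(1+z/j)/(1+z/(n-1-j))$. Thus $n^{-1}\log|T_b/T_1|$ converges uniformly on $N$ to the integral above, and
\[
\frac{L_{\Pc_G}(n\zeta)}{T_b(n\zeta)}\longrightarrow
1+\frac\zeta\alpha\sum_{i=0}^{\ell-1}\phi_\alpha(\zeta)^i
=\frac{1-\alpha+\zeta}{1-2\alpha}\,\phi_\alpha(\zeta)\Bigl(\phi_\alpha(\zeta)^{\ell-1}-\frac\alpha{1-\alpha}\Bigr)
\]
uniformly on $N$. By (\ref{limitroots}) and Hurwitz's theorem, $L_{\Pc_G}(n\zeta)$ has a zero in $N$ for all large $n$.
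\end{proof}

\section{General graphs}\label{sec:gen}

In this section we expand the Ehrhart series over chains of violated inequalities. A \emph{type} is a sequence $\cb=((a_1,b_1),\ldots,(a_r,b_r))$ of $r\ge1$ nonzero pairs of nonnegative integers, called \emph{blocks}. Set
\[
m_j=a_j+b_j,\qquad M=\sum_jm_j,\qquad\delta_j=a_j-b_j,\qquad D_j=\delta_1+\cdots+\delta_j,\qquad D_0=0.
\]
We call $m_j$ and $M$ the \emph{sizes} of the block and of the type. The type is \emph{open} if $D_1,\ldots,D_r>0$. It is \emph{closed} if $D_1,\ldots,D_{r-1}>0$ and $D_r=0$. A \emph{placement} of $\cb$ in $G$ is a sequence of disjoint vertex sets $X_1,Y_1,\ldots,X_r,Y_r$ with $|X_j|=a_j$ and $|Y_j|=b_j$ such that no edge joins $X_i$ to $Y_j$ for $i<j$.

We begin with edge polytopes. Let
\[
Q_G=\{w\in[-1,1]^n:w_i+w_j\le0\mbox{ for all }\{i,j\}\in E(G)\},\qquad
\df(v)=\max_{w\in Q_G}\langle w,v\rangle.
\]
By Farkas' lemma, $v\in\ZZ_{\ge0}^n$ lies in $t\Pc_G$ if and only if $|v|=2t$ and $\df(v)=0$. The hyperplanes $w_i=0$ and $w_i=\pm w_j$ triangulate $Q_G$. The simplices are spanned by the chains in $Q_G\cap\{0,\pm1\}^n$, where $w\le w'$ means that $w'$ agrees with $w$ on the support of $w$. The next lemma replaces lattice points by vertex sets.

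\begin{Lemma}\label{subsets}
Let $\hat z=(z-y)/(1-yz)$. For $|y|,|z|<1$,
\[
\sum_{v\in\ZZ_{\ge0}^n}y^{|v|}z^{\df(v)}=\frac1{(1-y^2)^n}\sum_{v\in\{0,1\}^n}y^{|v|}\hat z^{\df(v)}.
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{euler} to $Q_G$ with $\ell=\langle\cdot,v\rangle$, and then to each simplex with $-\ell$. This writes $z^{\df(v)}$ as an integer combination, independent of $v$ and $z$, of terms $z^{d(v)}$. Here $d(v)=\max(0,\langle w^1,v\rangle,\ldots,\langle w^r,v\rangle)$ for a chain $w^1<\cdots<w^r$. It suffices to prove the identity with $d$ in place of $\df$.

The number $d(v)$ is obtained from $d=0$ by one step for each coordinate $i$, of the form
\[
d\mapsto d,\qquad d\mapsto d+v_i\qquad\mbox{or}\qquad d\mapsto\max(0,d-v_i).
\]
Indeed, for $j=r,\ldots,1$ we process the coordinates that first become nonzero in $w^j$, the positive ones first. The remaining coordinates give steps of the first form.

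Suppose that the two sides are $f(z)=g(\hat z)$ before a step. Then $f(y)=g(0)$. Summing over $v_i\in\ZZ_{\ge0}$, the three steps replace $f$ by
\[
\frac{f}{1-y},\qquad\frac{f}{1-yz},\qquad\frac{z(f-f(y))}{z-y}+\frac{f(y)}{1-y}.
\]
Summing over $v_i\in\{0,1\}$, they replace $g$ by $(1-y^2)^{-1}$ times
\[
(1+y)g,\qquad(1+y\hat z)g,\qquad(1+y/\hat z)(g-g(0))+(1+y)g(0).
\]
These agree, since $1+y\hat z=(1-y^2)/(1-yz)$ and $1+y/\hat z=(1-y^2)z/(z-y)$.
\end{proof}

\begin{Proposition}\label{edgeformula}
The polynomial $(1-y^2)^n\Ehr(\Pc_G,y^2)$ is the even part of
\[
(1+y)^n+\sum(-1)^{r-1}\bigl((-y)^{\min(D_1,\ldots,D_r)}-1\bigr)y^{M+|R|}.
\]
The sum is over all placements of open types for which $X=X_1\cup\cdots\cup X_r$ is independent, and all sets $R$ of unused vertices with no neighbor in $X$.
\end{Proposition}

\begin{proof}
Lemma~\ref{subsets} with $z=0$ shows that the polynomial is the even part of $\sum_{S\subset[n]}y^{|S|}(-y)^{\df(S)}$, where sets are identified with their indicator vectors. The number $\df(S)$ is the maximum of $\ell(w)=\sum_{i\in S}w_i$ on $Q_{G[S]}$, because a point of $Q_{G[S]}$ extends by $-1$ outside $S$. Apply Lemma~\ref{euler} to $Q_{G[S]}$ with $\psi(d)=(-y)^{\max(d,0)}-1$ for integers $d$. Only chains $w^1<\cdots<w^r$ on which $\ell$ is positive contribute. Let $X_j$ and $Y_j$ consist of the coordinates that first become $1$ and $-1$ in $w^j$, and let $R$ be the rest of $S$. Then $\ell(w^j)=D_j$, and the conditions $w^j\in Q_{G[S]}$ are the stated ones.
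\end{proof}

We turn to symmetric edge polytopes. A \emph{core} of a closed type $\cb$ is a sequence of disjoint sets $X_1,\ldots,X_{r-1},Y_2,\ldots,Y_r$ of the prescribed sizes with no edge from $X_i$ to $Y_j$ for $i<j$. It uses $u=M-b_1-a_r$ vertices. Let $N_\cb(G)$ be the number of cores, and set
\[
Z_\cb=N_\cb(G)\binom{n-1-u}{b_1}\binom{n-1-u-b_1}{a_r}.
\]

\begin{Proposition}\label{symformula}
If $G$ has diameter at most $2$, then
\[
h^*(\nabla_G,x)=(1+x)^{n-1}+\sum_\cb(-1)^{r-1}Z_\cb\,x^{M/2}(1+x)^{n-1-M},
\]
where $\cb$ ranges over the closed types with $M\le n-1$.
\end{Proposition}

\begin{proof}
Let $X,Y$ be disjoint $k$-sets in a graph, where $k\ge1$. Consider the order polytope $Q\subset[0,1]^{X\cup Y}$ given by $w_i\le w_j$ for the edges with $i\in X$ and $j\in Y$. It is triangulated by the chains of its $(0,1)$-vectors. By Hall's theorem, $X$ and $Y$ can be matched if and only if $\sum_Xw_i-\sum_Yw_j\le0$ on $Q$. By Lemma~\ref{euler}, the indicator of this event is $\sum(-1)^{r-1}$, summed over the placements of closed types with $\bigcup X_j=X$ and $\bigcup Y_j=Y$.

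If $r\ge2$, then $X_1$ and $Y_r$ are nonempty, so every vertex of a core has a non-neighbor. Hence $N_\cb(G+K_m)=N_\cb(G)$. Applying (\ref{gamma}) to $G+K_{m-1}$, we obtain for $m\ge1$
\begin{multline*}
(1-x)^{n+m}\Ehr(\nabla_{G+K_m},x)=(1+x)^{n+m-1}\\
+\sum_{\cb\ {\rm closed}}(-1)^{r-1}N_\cb(G)\binom{n+m-1-u}{b_1}\binom{n+m-1-u-b_1}{a_r}x^{M/2}(1+x)^{n+m-1-M}.
\end{multline*}

Each coefficient on the right is a polynomial in $m$. The same holds on the left for all $m\ge0$. Indeed, a lattice point with coordinate sum $0$ lies in $k\nabla_{G+K_m}$ if and only if its positive part can be transported to its negative part at cost at most $k$, the cost being graph distance. By the assumption on $G$, the distance between two given vertices does not depend on $m\ge0$. Classifying points by their support in $K_m$ shows that $L_{\nabla_{G+K_m}}(k)$ is a linear combination of the $\binom mj$ with $j\le2k$. We may therefore put $m=0$.

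Finally, if $r\ge2$, a common neighbor of a vertex of $X_1$ and a vertex of $Y_r$ lies outside the core. Thus $u\le n-1$ whenever $N_\cb(G)\ne0$, and $Z_\cb=0$ unless $M\le n-1$.
\end{proof}

\section{Random graphs}\label{sec:ran}

In this section $G=G(n,p)$ and $\lambda=\log_{1/q}n$. The letters $c,C$ denote positive constants that may change from line to line. For a type $\cb$, set
\[
e(\cb)=\sum_{i<j}a_ib_j,\qquad f(\cb)=\sum_{i<j}m_im_j,\qquad\cb!=\prod_ja_j!\,b_j!.
\]
Expanding $4a_ib_j=(m_i+\delta_i)(m_j-\delta_j)$ gives the following identity, valid for all real $a_j,b_j$:
\begin{equation}\label{cost}
4e=f+\sum_jm_j(D_{j-1}+D_j)+\frac12\sum_j\delta_j^2-MD_r-\frac12D_r^2.
\end{equation}
Since $2f=\sum_jm_j(M-m_j)$, every type satisfies
\begin{equation}\label{fmu}
f\ge M\mu/2,\qquad\mbox{where }\mu=M-\max_jm_j.
\end{equation}
Let $g(m)=\Gamma(m/2+1)^2$. Log-convexity of $\Gamma$ and the bound $|(\log g)'|\le\log(M+2)$ on $[0,M]$ give
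\begin{equation}\label{gbound}
a!\,b!\ge g(a+b),\qquad g(m')/g(m)\le(M+2)^{|m-m'|}\quad(0\le m,m'\le M).
\end{equation}

\begin{Lemma}\label{merge}
There are at most $4^M$ types of size $M$. For fixed $\epsilon>0$, the sum of $q^{\epsilon f(\cb)}/\cb!$ over these types is at most $CM^2/g(M)$.
\end{Lemma}

\begin{proof}
There are $2^{M-1}$ choices for $(m_j)$, and then $\prod(m_j+1)\le2^M$ choices for the blocks. Hence at most $(M+1)^24^\mu$ types have given $M$ and $\mu$. By (\ref{fmu}) and (\ref{gbound}), the sum is at most
\[
\frac{(M+1)^2}{g(M)}\sum_{\mu<M}\bigl(4(M+2)q^{\epsilon M/2}\bigr)^\mu,
\]
and the last sum is bounded in $M$.
\end{proof}

\begin{Lemma}\label{conc}
Let $a,b\sim\lambda$. Let $N$ count either the independent $a$-sets of $G$, or the pairs of disjoint sets of sizes $a,b$ with no edge between them. Then $N/\EE N\to1$ in probability.
\end{Lemma}

\begin{proof}
Let $K$ be $a$ or $a+b$, respectively. Two uniformly chosen candidates share $j$ vertices with probability at most $(K^2/n)^j$. They then share at most $j^2/2$ or $j^2/4$ prescribed non-edges, respectively. In both cases this is at most $(1/2+o(1))j\lambda$. So ${\rm Var}(N)/(\EE N)^2\le\sum_{j\ge2}n^{-(1/2-o(1))j}\to0$.
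\end{proof}

Set $\kappa=1$ for $\Pc_G$ and $\kappa=2$ for $\nabla_G$. Given $0<t<\kappa\lambda/2$, define $h$, $\bar h$ and $\Omega_k$ by
\[
nq^h=\frac{\kappa\lambda^2}{\kappa\lambda-t},\qquad\bar h=\lceil h\rceil,\qquad\Omega_k=\Gamma(k-t)(\kappa n)^{t-k}.
\]
Then $h\sim\lambda$. In the next two propositions, $n\to\infty$ along any sequence for which $t=t(n)$ satisfies
\begin{equation}\label{regime}
t/\lambda\to\tau\in(0,\kappa/2),\qquad q^{\bar h-h}\to\xi\in(q,1).
\end{equation}
We estimate the integral $J(t)$ of Lemma~\ref{integral} on a deterministic scale $W$. A term is \emph{negligible} if it is $o(W)$ in probability. For this it suffices that the expectation of its absolute value, restricted to an event of probability $1-o(1)$, is $o(W)$.

\begin{Proposition}\label{edgeasym}
For $\Pc_G$, there is $W=n^{t+\lambda/2+o(\lambda)}$ such that, in probability,
\[
\frac{(-1)^{\bar h}J(t)}{W}\to\frac{\tau}{1-\tau}\Theta_1(\xi),\qquad
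\Theta_1(\xi)=\sum_{j\in\ZZ}(-\xi)^jq^{j(j-1)/2}.
\]
\end{Proposition}

\begin{proof}
Set $a_0=\lceil0.9\lambda\rceil$ and $W=W_{\bar h}$, where
\[
W_a=\frac{n^{2a-1}q^{\binom a2}}{a!\,(a-1)!}\Omega_a,\qquad\mbox{so that}\qquad
\frac{W_{a+1}}{W_a}=\frac{nq^a(a-t)}{a(a+1)}.
\]
Then $W$ has the stated size. For $a_0\le a\le4\lambda$, the ratio is within a constant factor of $q^{a-\bar h}$. Hence, in this range,
\begin{equation}\label{gauss}
W_{\bar h+j}\le C^{|j|}q^{j^2/2}W,\qquad\mbox{and}\qquad W_{\bar h+j}/W\to\xi^jq^{j(j-1)/2}\mbox{ for fixed }j.
\end{equation}
We use Proposition~\ref{edgeformula} with $y=\ii\sqrt s$, so the even part is the real part. By a union bound, we may assume that independent sets have at most $3\lambda$ vertices and that any $a_0$ vertices have at most $n^{0.11}$ common non-neighbors. Note that $|X|=(M+D_r)/2>M/2$.

\medskip\noindent
{\bf Case 1} ($M\le2a_0-2$){\bf .}
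Summing over $R$ gives a factor $(1+y)^u$ with $u\le n-M$. So one placement contributes at most $2s^{M/2}(1+s)^{-n/2}$ to $|\Ehr(\Pc_G,-s)|$. The term $(1+y)^n$ obeys this bound with $M=0$. The expected number of placements of size $M$ with $X$ independent is at most $(4n)^Mq^{(M^2-1)/8}$. Put $k=\max(M/2,t+1)$. Since $n^2s\ge1$,
\[
n^M\int_{n^{-2}}^\infty\frac{s^{M/2-t-1}\,ds}{(1+s)^{n/2}}\le n^{2k}\int_0^\infty\frac{s^{k-t-1}\,ds}{(1+s)^{n/2}}=n^{t+k+o(\lambda)}.
\]
As $x-x^2/2\le0.495$ on $[0,0.9]$, the expected total is at most $n^{t+\max(0.495,\tau)\lambda+o(\lambda)}$. This is negligible.

\medskip\noindent
{\bf Case 2} ($M\ge2a_0-1$){\bf .}
Now $|X|\ge a_0$, $M\le6\lambda$ and $|R|\le n^{0.11}$. A monomial $y^{2k}$ that occurs, with $k\in\frac12\ZZ$, contributes at most $\int_0^\infty s^{k-t-1}(1+s)^{-n}ds\sim\Omega_k$ in absolute value. Moreover, $\Omega_{k+1/2}\le n^{-0.44}\Omega_k$.

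Set $\Lambda=f+\sum_jm_j(D_{j-1}+D_j-1)\ge f$. By (\ref{cost}) and $r-1\le\mu\le2f/M$,
\[
4\Bigl(\binom{|X|}2+e\Bigr)\ge\frac{M^2}2+\Lambda-\frac r2\ge\frac{M^2}2+0.9\Lambda+\frac f{20}-1.
\]
Give order $0$ to the types $((a,a-1))$, order $1$ to the types $((a+1,a-1))$ and $((a,a-1),(1,0))$, and order $2$ to all other open types. A type of order $j$ has $\Lambda\ge j(M-2)$. Indeed, $\Lambda=(D_1-1)M$ if $r=1$, and $f\ge2M-4$ if $\mu\ge2$. If $\mu=1$, then $f=M-1$, and the large block adds at least $M-1$ unless it comes first and $D_1=1$.

Define the order of a term to be the order of its type plus $|R|$, plus $1$ if it uses the summand $(-y)^{\min D_j}$. Each vertex of $R$ multiplies the expected count by at most $nq^{a_0}\le n^{0.1}$ and the integral by at most $n^{-0.44}$. Also, $q^{0.9(M-2)/4}\le Cn^{-0.4}$. Thus each unit of order saves a factor $n^{-0.34}$. By Lemma~\ref{merge}, the terms of order at least $2$ have expected total at most
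\[
n^{-0.68+o(1)}\max_MV_M,\qquad\mbox{where }V_M=n^Mq^{M^2/8}\Omega_{M/2}/g(M).
\]
We have $V_{2a-1}=n^{1/2+o(1)}W_a$ and $V_{2a}^2\le CV_{2a-1}V_{2a+1}$. So these terms are negligible by (\ref{gauss}).

The terms of order $0$ are purely imaginary. Among those of order $1$, type $((a,a-1))$ with $|R|=1$ cancels type $((a,a-1),(1,0))$ with $R=\emptyset$. If $i_a$ denotes the number of independent $a$-sets, what remains is
\[
-\sum_{a\ge a_0}(-1)^a\Bigl(i_a\binom{n-a}{a-1}+i_{a+1}\binom{n-a-1}{a-1}\Bigr)\int_{n^{-2}}^\infty\frac{s^{a-t-1}\,ds}{(1+s)^n}.
\]
The expected absolute value of the $a$-th term is at most $(1+o(1))(W_a+\frac a{a-t}W_{a+1})$. For $a=\bar h+O(1)$, its absolute value is asymptotic to this bound in probability, by Lemma~\ref{conc}. The tails are controlled by (\ref{gauss}). Hence $(-1)^{\bar h}J(t)/W\to-(1-\frac1{1-\tau})\Theta_1(\xi)$.
\end{proof}

For symmetric edge polytopes, Kronecker's double series takes the place of Jacobi's theta series.

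\begin{Proposition}\label{symasym}
For $\nabla_G$, there is $W=n^{t+\lambda+o(\lambda)}$ such that, in probability,
\[
\frac{J(t)}W\to\Theta_2(\xi)=\Bigl(\sum_{i,j\ge0}-\sum_{i,j<0}\Bigr)(-\xi)^{i+j}q^{ij}.
\]
\end{Proposition}

\begin{proof}
We may assume that any two vertices have at least $p^2n/2$ common neighbors. Put
\[
\chi=\frac{1-s}{1+s},\qquad\sigma=\frac{\sqrt s}{1+s},\qquad d\nu=\frac{s^{-t-1}\,ds}{1+s}\quad\mbox{on }[n^{-2},\infty),
\]
so that $\chi^2=1-4\sigma^2$. By Proposition~\ref{symformula},
\[
J(t)=\int\Bigl(\chi^{n-1}+\sum_\cb(-1)^{r-1}Z_\cb(\ii\sigma)^M\chi^{n-1-M}\Bigr)d\nu,\qquad
\EE Z_\cb\le\frac{n^Mq^{e(\cb)}}{\cb!}.
\]
The term $\chi^{n-1}$ and the terms with $r=1$ add up to the constant term in $\zeta$ of $(\chi+\ii\sigma(\zeta+\zeta^{-1}))^{n-1}$. This has absolute value at most $1$, so it contributes at most $n^{2t}$. From now on $r\ge2$. Then (\ref{cost}) gives $4e\ge f+M$.

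Let $I_k=\int\sigma^{2k}\chi^{n-1-2k}d\nu$ for $t+1\le k\le(n-1)/2$. For $s\le1$, the integrand with respect to $ds$ is at most $s^{k-t-1}\exp(-(2n-2-3k)s)$. After $s\mapsto1/s$, the part $s\ge1$ obeys the same bound with an extra factor $s^{2t+1}$. If $k=O(\lambda)$, the integrand is asymptotic to $s^{k-t-1}\exp(-2ns)$ for $s\le n^{-2/3}$. Therefore
\begin{equation}\label{Ik}
|I_k|\le2\exp(Ck^2/n)\Omega_k,\qquad\mbox{and}\qquad I_k\sim\Omega_k\mbox{ if }k\sim2\lambda.
\end{equation}

Set $W=W_{\bar h,\bar h}$, where
\[
W_{a,b}=\frac{n^{2(a+b-1)}q^{ab}\,\Omega_{a+b-1}}{\Gamma(a+1)\Gamma(a)\Gamma(b+1)\Gamma(b)}.
\]
The derivative of $\log W_{a,a}$ is $O(\log\lambda)$ for $a=h+O(1)$. Hence
\begin{equation}\label{Wsize}
W=n^{t+h-1+o(1)}(nq^h)^h\,2^{t-2h}\,\Gamma(2h-t)/\Gamma(h)^4=n^{t+\lambda+o(\lambda)}.
\end{equation}

Let $H=2h-1$. Call the $i$-th block \emph{dominant} if $M-m_i<H$, and let $d(\cb)$ be the number of dominant blocks. We split the sum over $\cb$ by writing $1=d(\cb)+(1-d(\cb))$. The first part will be small because of cancellation. For $1\le\rho<H$, define
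\[
S_\rho=\frac{n^\rho q^{\rho/4}}{g(\rho)}\int\sigma^\rho\exp\Bigl(-\frac32(1-q^{\rho/2})(n-1-\rho)\sigma^2\Bigr)d\nu.
\]

\medskip\noindent
{\bf Claim 1.} $S_\rho\le n^{-c}W$, uniformly in $\rho$.

As above, the range $s\ge1$ is handled by $s\mapsto1/s$. Let $\rho_0=(1+\tau)\lambda$. For $\rho\le\rho_0$, use $(n\sigma)^\rho\le(n^2s)^{\rho_0/2}$ and $\sigma^2\ge s/4$ on $[n^{-2},1]$. This gives $S_\rho\le n^{t+\rho_0/2+o(\lambda)}$, which suffices.

For $\rho>\rho_0$, the exponential is at most $\exp(-ns)$ on $[0,1/10]$ and at most $\exp(-n/10)$ on $[1/10,1]$. So $S_\rho\le Cn^{t+\rho/2}q^{\rho/4}\Gamma(\rho/2-t)/g(\rho)$. This bound increases with $\rho$, and at $\rho=H$ it is $n^{t+h-1+o(1)}\Gamma(h-t)/\Gamma(h)^2$. By (\ref{Wsize}), $nq^h\sim2h^2/(2h-t)$ and Stirling's formula,
\[
\frac W{S_\rho}\ge n^{-o(1)}\exp(h)\Bigl(\frac{2h-t}{2h-2t}\Bigr)^{h-t}\ge n^c.
\]

\medskip\noindent
{\bf Claim 2.} The sum with weights $d(\cb)$ is negligible.

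Fix the position $i$ of a dominant block and the type $\cb'$ formed by the other blocks. Let $\rho<H$ be the size of $\cb'$. These data determine $\delta=\delta_i$ and all $D_j$. We sum over all nonzero pairs $(a_i,b_i)$ with $a_i-b_i=\delta$.

First fix the sets of the core outside block $i$. At least $cn$ other vertices $v$ have a neighbor in $X_1$ (if $i>1$) and a neighbor in $Y_r$ (if $i<r$). No completion of the core uses such a $v$. So the binomial coefficients in $Z_\cb$ count the choices of $Y_1$ and $X_r$ in $G-v$. Averaging over these $v$, we bound the absolute value of our sum by
\[
\frac Cn\sum_{v\in[n]}\ \sum_{\text{placements of $\cb'$ in $G-v$}}\sigma^\rho
\Bigl(\Bigl|[\zeta^\delta]\prod_u\bigl(\chi+\ii\sigma(\alpha_u\zeta+\beta_u\zeta^{-1})\bigr)\Bigr|+\mathbf 1_{\delta=0}|\chi|^{n-1-\rho}\Bigr).
\]
Here $u$ ranges over the $n-1-\rho$ unused vertices of $G-v$. The variable $\alpha_u$ indicates that $u$ has no neighbor in $\bigcup_{j>i}Y_j$, and $\beta_u$ indicates that $u$ has no neighbor in $\bigcup_{j<i}X_j$. The last summand accounts for the excluded pair $(0,0)$.

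Put $A=\sum_{j<i}a_j$ and $B=\sum_{j>i}b_j$. Then $A+B\ge\rho/2$. Given the placement, all $\alpha_u,\beta_u$ are independent, with means $q^B$ and $q^A$. On the circle $|\zeta|=q^{(A-B)/2}$, the number $q^B\zeta+q^A\zeta^{-1}$ is real. Hence
\[
\EE\bigl|\chi+\ii\sigma(\alpha_u\zeta+\beta_u\zeta^{-1})\bigr|^2\le\chi^2+\sigma^2(q^A+q^B+2q^{A+B})\le1-3(1-q^{\rho/2})\sigma^2.
\]
By Cauchy's formula and the Cauchy--Schwarz inequality, the expectation of our bound is at most
\[
\frac{C(n\sigma)^\rho q^{e'}}{\cb'!}\exp\Bigl(-\frac32(1-q^{\rho/2})(n-1-\rho)\sigma^2\Bigr),\qquad e'=e(\cb')+\frac{(B-A)\delta}2.
\]
Identity (\ref{cost}), with $(\delta/2,-\delta/2)$ as the $i$-th block, gives $4e'\ge f(\cb')+\rho$. Summing over $i$ and $\cb'$ by Lemma~\ref{merge} and integrating, we get at most $C\sum_{\rho<H}\rho^3S_\rho$. Claim~1 finishes the proof of Claim~2.

\medskip
Call a type \emph{principal} if it is $((a,a-1),(b-1,b))$ and $M\ge H$.

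\medskip\noindent
{\bf Claim 3.} The sum with weights $1-d(\cb)$ over non-principal types is negligible.

We have $|1-d(\cb)|\le M$. The types of size $M<H$ contribute at most $CM^3S_M$ in expectation, by $4e\ge f+M$ and Lemma~\ref{merge}. So let $M\ge H$ and $d(\cb)\ne1$. Remove a largest block, of size $m$. The remaining type $\cb'$ has size $\rho=M-m$. Write $F=f(\cb')$, $\mu=\mu(\cb')$ and $P=|(m-H)(\rho-H)|$. We show that
\begin{equation}\label{excess}
4e(\cb)\ge H(M-H)+M+(P+F+H)/9.
\end{equation}
Note that $f(\cb)=H(M-H)+(m-H)(\rho-H)+F$ and $F\ge\rho\mu/2$.

If $r=2$, then $(m-H)(\rho-H)=P$ and $D_1\ge2$. So (\ref{cost}) gives $4e\ge f+2M$, and (\ref{excess}) follows. Let $r\ge3$, so that $\mu\ge1$. If $d(\cb)\ge2$, then $\rho<H$ and $m+\mu<H$. Hence $(m-H)(\rho-H)=P$ and $P+F\ge H-\rho/2\ge H/2$. If $d(\cb)=0$, then $\rho\ge H$ and $F\ge H/2$. In this case $(m-H)(\rho-H)=P$ unless $m<H$, and then $\mu\ge\rho-m$ gives $P\le(\rho-m)^2/4\le F/2$. Thus we always have $(m-H)(\rho-H)+F\ge(P+F)/3$ and $P+F\ge H/2$. This proves (\ref{excess}).

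Let $j\le j'$ be the numbers $|m-H|$ and $|\rho-H|$. By (\ref{gbound}),
\[
q^{P/36}\frac{g(H)g(M-H)}{g(m)g(\rho)}\le\bigl(q^{j'/36}(2H+2j'+2)^2\bigr)^j\le n^{o(1)},
\]
since the base exceeds $1$ only if $j'=O(\log H)$. Now sum over $\cb'$ by Lemma~\ref{merge}, and over the removed block and its position. By (\ref{Ik}) and (\ref{excess}), the expected total is at most
\[
n^{o(1)}q^{H/36}\sum_{H/2\le k<n/2}k^6\exp(Ck^2/n)V_k,\qquad
V_k=\frac{n^{2k}\Omega_k\,q^{(H(2k-H)+2k)/4}}{g(H)g(2k-H)}.
\]
We have $V_{2\bar h-1}=n^{o(1)}W$. The ratio
\[
\frac{V_{k+1}}{V_k}=\frac{nq^h(k-t)}{2(k-h+3/2)^2}
\]
decreases in $k$, tends to $1$ at $k=2\bar h-1$, and is $O(\lambda/k)$ beyond that point. So the terms with $k\le C\lambda$ are at most $n^{o(1)}W$, and for large $C$ the later terms decay geometrically. As $q^{H/36}=n^{-1/18+o(1)}$, Claim~3 follows.

\medskip
It remains to sum over principal types. Their weight $1-d(\cb)$ is $1$ if $a,b\ge\bar h$, is $-1$ if $a,b<\bar h$, and is $0$ otherwise. Such a type contributes its weight times $(-1)^{a+b}Z_\cb I_{a+b-1}$. In this range the ratio
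\[
\frac{W_{a,b+1}}{W_{a,b}}=\frac{nq^a(a+b-1-t)}{2b(b+1)}
\]
decreases in $a$, and it decreases in $b$ when $a\ge\bar h-1$. At $(a,b)=(\bar h+i,\bar h+j)$ with $i,j$ fixed, it tends to $\xi q^i$. Hence $W_{\bar h+i,\bar h+j}/W\to\xi^{i+j}q^{ij}$, and $Z_\cb I_{a+b-1}/W$ has the same limit in probability by Lemma~\ref{conc} and (\ref{Ik}).

The ratio is at most $\xi+o(1)$ for $a,b\ge\bar h$, and at least $\xi/q-o(1)$ for $a,b<\bar h$. In the first quadrant it is also $O(\lambda/(a+b))$, which absorbs the factor $\exp(Ck^2/n)$ in (\ref{Ik}). By symmetry in $a$ and $b$, we get $\EE|Z_\cb I_{a+b-1}|\le C\theta^{|i|+|j|}W$ on both quadrants, with a constant $\theta<1$. So we may pass to the limit term by term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
Both $\Theta_1$ and $\Theta_2$ are Laurent series that converge for $q<|\xi|<1$ and have constant term $1$. Their zeros in $(q,1)$ are therefore isolated. Fix a small $\eta>0$. Choose a finite union $K\subset(0,1)$ of closed intervals, of total length at least $1-\eta$, such that $\Theta_\kappa(q^\beta)\ne0$ for $\beta\in K$. Call $t\in\frac12+\ZZ$ \emph{good} if $\eta\le t/\lambda\le\kappa/2-\eta$ and $\bar h-h\in K$.

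Up to a summand depending only on $n$, we have $h=\log_{1/q}(\kappa-t/\lambda)$. Its derivative with respect to $t/\lambda$ is bounded and bounded away from $0$. Hence the number of good $t$ is at least $(\kappa/2-C\eta-o(1))\lambda$, with $C$ depending only on $q$.

We claim that $L_\Pc(t)L_\Pc(t+1)<0$ with probability $1-o(1)$, uniformly in good $t$. Otherwise, by compactness, the claim fails along a sequence satisfying (\ref{regime}) with $\Theta_\kappa(\xi)\ne0$. Along this sequence, $t+1$ has the same limits $\tau,\xi$ and eventually the same $\bar h$. By Proposition~\ref{edgeasym} or~\ref{symasym}, with probability $1-o(1)$ the numbers $J(t)$ and $J(t+1)$ have the same sign and exceed $n^{2t+3}$ in absolute value. Since $\sin\pi t=-\sin\pi(t+1)=\pm1$, Lemma~\ref{integral} gives the sign change, a contradiction.

By Markov's inequality, with probability $1-o(1)$ all but at most $\eta\lambda$ of the disjoint intervals $(t,t+1)$ with $t$ good contain a root of $L_\Pc$. Taking $\eta$ small proves both assertions.
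\end{proof}

\end{document}
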